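\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cross}{cr}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{Triangle-free 2-planar and 3-planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$
crossings per edge. For $k\le 3$, the maximum number of edges of a bipartite
$k$-planar graph is known up to an additive constant. For the larger class of
triangle-free graphs it was known only for $k\le 1$. We settle the cases $k=2$
and $k=3$: a triangle-free graph with $n\ge 3$ vertices has at most $3.5n-7$
edges if it is 2-planar, and at most $4n-8$ edges if it is 3-planar. Both bounds
are tight up to an additive constant. The best previous upper bounds were $4n$
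and $5.12n$, respectively. Hence, for $k\le 3$, forbidding triangles lowers the
edge density as much as forbidding all odd cycles.
\end{abstract}

\section{Introduction}\label{se:intro}

Beyond-planar graph drawing studies graphs that can be drawn with restricted
crossings, and one of its basic questions is how many edges such graphs can
have~\cite{survey}. For \emph{$k$-planar} graphs, in which every edge is crossed
at most $k$ times, the answer for $k=1,2,3,4$ is $4n$, $5n$, $5.5n$, and $6n$, up
to additive constants~\cite{ackerman,prtt,pt}. For \emph{bipartite} $k$-planar
graphs the bounds are smaller. Karpov~\cite{karpov} proved $3n-8$ for $k=1$,
Angelini et al.~\cite{angelini} proved $3.5n-7$ for $k=2$, and B\"ungener and
Pfister~\cite{bp} proved $4n-8$ for $k=3$.

Among all graphs (by Mantel's theorem) and among planar graphs (by Euler's
formula), the triangle-free ones cannot be denser than the densest bipartite
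ones. Bekos et al.~\cite{bekos} began the study of $k$-planar graphs without
short cycles and showed that triangle-free 1-planar graphs have at most $3n-6$
edges. Zhang, Huang, and Dong~\cite{zhd} sharpened this to the bipartite value
$3n-8$. The next two cases were left open in~\cite{bekos}. Ignoring additive
constants, the maximum number of edges of a triangle-free graph was located
between $3.5n$ and $4n$ for $k=2$, and between $4n$ and $5.12n$ for $k=3$.

One difficulty is that density proofs usually begin by adding edges to the
drawing. For example, the proof in~\cite{angelini} finds a plane quadrangulation
inside a maximal bipartite 2-planar graph. In a bipartite graph the colors of two
vertices tell whether they may be joined. In a triangle-free graph, a common
neighbor anywhere in the drawing may forbid the edge. Our proofs never add or
reroute an edge.

\medskip\noindent\textbf{Contribution.} We close both gaps.

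\smallskip\noindent$-$ We prove that triangle-free graphs with $n\ge3$ vertices
have at most $3.5n-7$ edges if they are 2-planar, and at most $4n-8$ edges if they
are 3-planar (Section~\ref{se:density}). Both bounds are tight up to an additive
constant. They also improve the bounds $3.597n$ and $4.516n$ given
in~\cite{bekos} for 2-planar and 3-planar graphs of girth five.

\smallskip\noindent$-$ The upper bounds for bipartite 2-planar and 3-planar
graphs~\cite{angelini,bp} follow as special cases, and triangle-free and
bipartite $k$-planar graphs have the same maximum edge density for every $k\le3$
(Section~\ref{se:relationships}).

\smallskip
Section~\ref{se:definitions} fixes the terminology and Section~\ref{se:open}
lists open problems. One case analysis is given in the appendix.

\section{Basic Definitions}\label{se:definitions}

Graphs have no loops and no multiple edges. We write $n$ and $m$ for the numbers
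of vertices and edges of a graph $G$. Drawings are \emph{simple}: no edge crosses
itself, two edges share at most one point (a common end-vertex or a proper
crossing), and no three edges cross at one point. A drawing is
\emph{$k$-planar} if every edge has at most $k$ crossings. For $k\le3$,
simplicity is no restriction, since a graph that has any drawing with at most $k$
crossings per edge also has a simple one~\cite[Lemma~1.1]{prtt}. All drawings in
this section and the next are 3-planar.

We regard a drawing $\Gamma$ of $G$ as a plane graph. Its vertices are the
\emph{real vertices} (those of $G$) and the \emph{crossings}. Its edges are
called \emph{segments}, and the word \emph{edge} is reserved for $G$. A segment
is \emph{inner} if both its ends are crossings. The four segments at a crossing
are its \emph{arms}, and an arm is \emph{free} if it leads to a real vertex. A
crossing without free arms is \emph{full}.

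\smallskip\noindent\textbf{Faces, runs, and corners.}
By Property~\ref{pr:connected} below, we may assume that $\Gamma$ is 2-connected,
so that every face is bounded by a cycle of length at least three. Let $r(f)$ and
$x(f)$ be the numbers of real vertices and of crossings on a face $f$. The
\emph{degree} of $f$ is $r(f)+x(f)$. A face with $r(f)=h$ is an \emph{$h$-face};
according to its degree, it is an \emph{$h$-triangle}, an
\emph{$h$-quadrilateral}, and so on. The \emph{middle crossing} of a
1-quadrilateral is the common end of its two inner segments.

If $r(f)\ge1$, the real vertices cut the boundary of $f$ into $r(f)$ pieces. A
piece that contains a crossing is a \emph{run}. The two ends of a run coincide if
and only if $r(f)=1$. A run with exactly one crossing is a \emph{corner}. Thus a
corner is a pair of consecutive free arms at a crossing $p$. Its ends are
distinct, because adjacent edges do not cross. The corner is \emph{open} if its
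ends are not adjacent in $G$. The face between the other two arms of $p$ is
\emph{opposite} to the corner.

\smallskip\noindent\textbf{Sides of a 0-face.}
For a 0-face $f$ of degree $d$, let $e_1,\dots,e_d$ be its segments, or
\emph{sides}, in one of the two cyclic orders. Indices are taken modulo $d$. Let
$E_i$ be the edge that contains $e_i$, and let $x_i$ be the common end of $e_i$
and $e_{i+1}$. The edges $E_i$ are distinct, since no edge has four crossings.
The \emph{legs} of $e_i$ are the arm that continues $E_{i-1}$ beyond $x_{i-1}$
and the arm that continues $E_{i+1}$ beyond $x_i$. Both lie on the face $f_i$ on
the other side of $e_i$. We call $e_i$
\begin{itemize}
\item a \emph{T-side} if $f_i$ is a 1-triangle (then both legs are free);
\item a \emph{0-side} if $f_i$ is a 0-face (then both legs are inner);
\item a \emph{donor side} otherwise.
\end{itemize}
Follow $E_{i-1}$ and $E_{i+1}$ along the legs of $e_i$ until they end. If they
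end at the same vertex, this vertex is the \emph{apex} $a_i$ of $e_i$. Every
T-side has an apex. If both $e_{i-1}$ and $e_{i+1}$ have an apex, then
$E_i=a_{i-1}a_{i+1}$. We say that $x_i$ is \emph{open} if there is an open corner
at $x_i$ opposite to $f$. If $e_i$ and $e_{i+1}$ are T-sides, this holds exactly
when $a_i$ and $a_{i+1}$ are not adjacent.

\section{Edge Density of Triangle-free $k$-planar Graphs}\label{se:density}

We first collect the facts that are used for both values of $k$. The first one is
a standard reduction (compare~\cite{ackerman}).

\begin{property}\label{pr:connected}
Let $c\in\{3.5,4\}$. Among the triangle-free $k$-planar graphs with $n\ge3$ and
$m>c(n-2)$, let $G$ have the fewest vertices. Then every drawing $\Gamma$ of $G$
is 2-connected.
\end{property}
\begin{proof}
Clearly $n\ge4$. Every vertex has degree at least four, as otherwise deleting it
would give a smaller such graph. Suppose that at most two edges join the two
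parts of some partition of $V(G)$ into nonempty sets. Then both parts have at
least three vertices, and $m\le c(n-4)+2\le c(n-2)$. If $G$ has a cut vertex,
splitting $G$ there gives $m\le c(n-3)$ in the same way. So $G$ is
3-edge-connected and 2-connected. Hence the real vertices stay in one component
when we delete a crossing or a real vertex from $\Gamma$. Every remaining
crossing is still joined to a real vertex along one of its edges.
\end{proof}

From now on, $\Gamma$ is a 2-connected drawing of a triangle-free graph $G$.

\begin{property}\label{pr:local}
\begin{enumerate}
\item[(a)] No inner segment lies on two 1-triangles.
\item[(b)] At a crossing with at least three free arms, some corner is open.
\item[(c)] If both inner segments of a 1-quadrilateral $f$ lie on 1-triangles,
then $f$ is opposite to an open corner at its middle crossing.
\end{enumerate}
\end{property}
\begin{proof}
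(a) Otherwise, the two edges that cross the segment at its ends would have the
same end-vertices. (b) Two of the free arms form an edge $uv$, and a third leads
to a vertex $w$. There are corners with ends $u,w$ and with ends $v,w$, and $w$
is not adjacent to both $u$ and $v$. (c) The real vertices of the two 1-triangles
are the ends of a corner opposite to $f$. Both are adjacent to the real vertex of
$f$, so they are not adjacent to each other.
\end{proof}

\begin{property}\label{pr:apex}
Let $f$ be a 0-face of degree $d$.
\begin{enumerate}
\item[(a)] If $d=3$, no side has an apex. If $d=4$, the sides $e_i,e_{i+2}$ do
not both have an apex. If $d=6$, the sides $e_i,e_{i+2},e_{i+4}$ do not all have
an apex.
\item[(b)] If $e_{i-1},e_i,e_{i+1}$ are T-sides, then $x_{i-1}$ or $x_i$ is open.
\item[(c)] If $d=5$, $e_i$ and $e_{i+1}$ are T-sides, and $e_{i+3}$ has an apex,
then $x_i$ is open.
\end{enumerate}
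\end{property}
\begin{proof}
A violation of (a) gives, respectively, two adjacent edges that cross, two edges
with the same end-vertices, or a triangle $a_ia_{i+2}a_{i+4}$. In (b), $a_i$ is
not adjacent to both ends of $E_i=a_{i-1}a_{i+1}$. In (c), $a_{i+3}$ is a common
neighbor of $a_i$ and $a_{i+1}$.
\end{proof}

Both upper bounds are proved by discharging. Following Ackerman and
Tardos~\cite{at}, let $\ch(f)=x(f)+2r(f)-4$. Euler's formula gives
$\sum_f\ch(f)=4n-8$, and $\sum_f r(f)=2m$. So, for every $\alpha$,
\begin{equation}\label{eq:sum}
\sum_f\bigl(\ch(f)-\alpha\,r(f)\bigr)=4n-8-2\alpha m .
\end{equation}
Thus $m\le\frac2\alpha(n-2)$ if the left-hand side is non-negative. The charge
that we gain from triangle-freeness comes from open corners. For $k=1$, the same
observation about the faces around a crossing underlies the bound
of~\cite{bekos}. Moving charge through a crossing to the opposite face is a
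device used in~\cite{ackerman,binucci}.

\subsection{Density of Triangle-free 2-planar Graphs}

For $k=2$ we collect the charge on groups of crossings and evaluate each group as
a whole.

\begin{theorem}\label{th:two}
Every triangle-free 2-planar graph with $n\ge3$ vertices has at most $3.5n-7$
edges. This bound is tight up to an additive constant.
\end{theorem}
\begin{proof}
There are infinitely many bipartite 2-planar graphs with $3.5n-12$
edges~\cite{angelini}. For the upper bound, Property~\ref{pr:connected} allows us
to consider a 2-connected 2-planar drawing. Give each face the charge
\[
7\bigl(\ch(f)-\tfrac47r(f)\bigr)=7x(f)+10r(f)-28 .
\]
By (\ref{eq:sum}), it suffices to show that the total charge is non-negative.

A \emph{chain} is a component of the graph formed by all crossings and all inner
segments. At a crossing, each of the two edges has at most one inner arm. So a
chain is a path or a cycle, and two inner arms at a crossing are consecutive. The
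crossings of a run belong to one chain, and the boundary of a 0-face is an entire
chain.

\paragraph{Moving the charge to the chains.}
A 0-face gives its charge $7x(f)-28$ to its chain, and a 1-face gives its charge
$7x(f)-18$ to the chain of its run. A face with $r(f)\ge2$ gives $7j-8$ to the
chain of each of its runs, where $j$ is the number of crossings of the run. It
adds $4$ if the run is an open corner. No such face becomes negative. If
$r(f)\ge3$, it has more than $7x(f)$ and gives at most $7x(f)$. If $r(f)=2$, it
has $7x(f)-8$. With two runs it gives at most $7x(f)-16+8$. With one run it gives
$7x(f)-8$, since the ends of that run are adjacent.

Consider a chain with $X$ crossings and $\rho$ runs, of which $\rho_1$ lie on
1-faces and $o$ are open corners. Let $z$ be the number of 0-faces that it
bounds. Each crossing lies on four faces, so the chain receives
\[
W=28X-8\rho-10\rho_1-28z+4o .
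\]
Here $\rho$ equals the number of free arms at the crossings of the chain, because
each run contains two free arms and each free arm lies on two runs. We show that
$W\ge0$. Call a run \emph{long} if it is not a corner, and let $s$ be the number
of long runs of the chain that have distinct ends.

\paragraph{Paths.}
Here $z=0$. If $X=1$, then $\rho=4$ and $\rho_1=0$, and $o\ge1$ by
Property~\ref{pr:local}(b). Thus $W\ge0$. Let $X\ge2$. Of the $\rho=2X+2$ runs,
exactly $X+2$ are corners. So $\rho_1=X-s$ and
\[
W=2X-16+10s+4o .
\]
Property~\ref{pr:local}(b), applied at both ends of the path, gives $o\ge2$.
Hence $W\ge0$ if $X\ge4$ or $s\ge1$. The case $X=2$, $s=0$ is excluded by
Property~\ref{pr:local}(a). If $X=3$ and $s=0$, the three long runs bound a
1-quadrilateral and two 1-triangles. Property~\ref{pr:local}(c) then gives a
third open corner, and $W\ge2$.

\paragraph{Cycles.}
Of the $\rho=2X$ runs, exactly $X$ are corners. So $\rho_1=X-s$ and
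\[
W=2X+10s+4o-28z .
\]
We have $z\le1$ because the chain has free arms, and we may assume $z=1$. Then
the chain bounds a 0-face whose legs are all free, and exactly $X-s$ of its sides
are T-sides. For a T-side $e_i$, the apex $a_i$ is not adjacent to both ends of
$E_i$, so $x_{i-1}$ or $x_i$ is open. Thus $2o\ge X-s$, and
\[
W\ge 4X+8s-28 .
\]
This is non-negative for $X\ge7$. By Property~\ref{pr:apex}(a), we have $s=3$ if
$X=3$, and $s\ge2$ if $X\in\{4,6\}$, so it is non-negative in these cases too.
The only case left is $X=5$, $s=0$. Then $o=5$ by Property~\ref{pr:apex}(c), and
$W=2$.
\end{proof}

\subsection{Density of Triangle-free 3-planar Graphs}\label{sse:three}

For $k=3$ the chains can branch, so we move charge between nearby faces instead.
Give each face the charge
\[
2\bigl(\ch(f)-\tfrac12r(f)\bigr)=2x(f)+3r(f)-8 .
\]
Only 0-triangles (charge $-2$) and 1-triangles (charge $-1$) are negative. A
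1-quadrilateral has charge $1$, and a 0-face of degree $d$ has charge $2d-8$. The
first four steps are the following.

\begin{description}
\item[Step 1.] For each open corner, the face that contains it sends $1$ to the
opposite face.
\item[Step 2.] Through each of its inner segments, a face with $r(f)\ge2$ sends
$2$, and a 1-face of degree at least five sends $1$.
\item[Step 3.] Through each inner segment that it shares with a 0-face, a
1-quadrilateral sends $\frac12$ if its middle crossing is full, and $1$
otherwise.
\item[Step 4.] Each 1-triangle that has not yet received anything takes $1$ from
the face on the other side of its inner segment.
\end{description}

\begin{lemma}\label{le:real}
After Step~4, every face with a real vertex has non-negative charge.
\end{lemma}
\begin{proof}
By Step~2 and Property~\ref{pr:local}(a), only 0-faces and 1-quadrilaterals pay
in Step~4. Every 1-triangle receives at least $1$ and pays nothing.

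A face with $r(f)\ge2$, $\rho$ runs, and $o$ open corners pays
$2(x(f)-\rho)+o$. If $r(f)\ge3$, its charge exceeds $2x(f)$. If $r(f)=2$, its
charge is $2x(f)-2$, and either $\rho=1$ and $o=0$, or $\rho=2$ and $o\le2$. A
1-face of degree at least five has $x(f)\ge4$ and pays $x(f)-1\le 2x(f)-5$.

Let $f$ be a 1-quadrilateral with boundary $u,p,z,p'$, where $u$ is real. If $z$
is full, no 1-triangle contains $z$, and $f$ pays at most $\frac12+\frac12$. So
assume that $z$ is not full and that $f$ pays through both inner segments. The
faces behind them are not both 0-faces, so one of them, say the one behind $zp'$,
is a 1-triangle $t$. If the other one is a 1-triangle too, $f$ receives $1$ in
Step~1 by Property~\ref{pr:local}(c). Otherwise the face behind $pz$ is a 0-face.
Then the edge containing $zp'$ has a third crossing beyond $z$, so its arm beyond
$p'$ is free. Now $p'$ has three free arms, and its two corners are opposite to
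$f$ and to $t$. One of them is open by Property~\ref{pr:local}(b). Since $t$ took
charge in Step~4, it is the one opposite to $f$. Again $f$ receives $1$ in
Step~1, and it can pay $2$.
\end{proof}

The remaining steps move charge only between 0-faces. We record what a 0-face has
received so far, and how the bound of three crossings restricts its legs.

\begin{property}\label{pr:sides}
Let $f$ be a 0-face.
\begin{enumerate}
\item[(a)] A side with a free leg is a T-side or a donor side. No end of a T-side
is full.
\item[(b)] Through a donor side, $f$ receives at least $\frac12$. It receives at
least $1$ if no end of the side is full, and $2$ if both legs are free.
\item[(c)] At least one of the two arms that continue $E_i$ beyond $e_i$ is free.
In particular, if $e_2$ is a 0-side, then the leg of $e_0$ at $x_0$ and the leg
of $e_4$ at $x_3$ are free.
\end{enumerate}
\end{property}
\begin{proof}
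Part (a) follows from the definitions. Part (b) follows from Steps~2 and~3; if
both legs of a donor side $e_i$ are free, then $r(f_i)\ge2$. Part (c) holds
because $E_i$ has at most three crossings.
\end{proof}

A \emph{grid} is a 0-quadrilateral with at least two T-sides. By
Property~\ref{pr:apex}(a), it has exactly two, and they are consecutive. Let $a$
and $b$ be their apexes. The grid is bounded by two edges $A_1,A_2$ incident to
$a$ and two edges $B_1,B_2$ incident to $b$. Let $q_{ij}$ be the crossing of
$A_i$ and $B_j$, and choose the indices so that the two 1-triangles are
$a\,q_{11}q_{21}$ and $b\,q_{11}q_{12}$. The other two sides, $q_{21}q_{22}$ and
$q_{12}q_{22}$, are the \emph{back sides} of the grid.

\begin{description}
\item[Step 5.] Through each back side that is a 0-side, a grid receives $1$ if
$a$ and $b$ are adjacent, and $\frac12$ if they are not adjacent and $q_{22}$ is
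full.
\end{description}

For the paying face $f$, we say that this side has \emph{type~I} in the first
case and \emph{type~II} in the second. By the symmetry between $a$ and $b$, let
the side be $q_{21}q_{22}$. The \emph{standard numbering} of $f$ for this side is
the one with $x_1=q_{21}$ and $x_2=q_{22}$. Then the side is $e_2$, and it has
apex $b$. By Property~\ref{pr:apex}(a), it follows that \emph{no two grids share
a side}.

A 0-pentagon is \emph{special} if it has a side $e_2$ of type~II such that, in
the standard numbering, $e_4,e_5,e_1$ are T-sides, $a_5$ and $a_1$ are adjacent,
and $e_3$ is a 0-side. By Property~\ref{pr:apex}(c), $e_3$ has no apex, so the
choice of $e_2$ is unique.

\begin{description}
\item[Step 6.] Each special pentagon receives $\frac12$ through its side $e_3$.
\end{description}

For the paying face $f$, this side has \emph{type~III}. If primes refer to the
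special pentagon, the \emph{standard numbering} of $f$ is the one with $x_1=x'_3$
and $x_2=x'_2$. A side of type I, II, or III is \emph{loaded}. Every loaded side
is a 0-side.

\begin{lemma}\label{le:loaded}
Let $e_2$ be a loaded side of a 0-face $f$ of degree $d\ge4$, in the standard
numbering.
\begin{enumerate}
\item[(a)] The side $e_1$ is a T-side, or a donor side through which $f$ receives
at least $1$. Each of $e_0$ and $e_4$ is a T-side or a donor side.
\item[(b)] If $e_2$ has type~I and $e_1$ is a T-side, then $x_0$ is open.
\item[(c)] If $e_2$ has type II or III, then $e_3$ is not a T-side. If $e_2$ has
type~III, then $e_3$ does not have type I or II.
\item[(d)] If $d=4$, then $e_4$ is a donor side through which $f$ receives $2$.
\item[(e)] If $d=5$ and both $e_1$ and $e_4$ are T-sides, then $e_2$ has type~II.
\end{enumerate}
\end{lemma}
\begin{proof}
For all three types, the arm that continues $E_2$ beyond $x_1$ is free. Let $w$
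be its real end. Let $u_1$ and $u_3$ be the end-vertices of $E_1$ and $E_3$
reached along the legs of $e_2$. For types I and II, we have $w=a$ and
$u_1=u_3=b$. For type~III, we have $w=a'_4$, $u_1=a'_5$, and $u_3=a'_1$. In that
case $u_1u_3$ is an edge by the definition of a special pentagon, and
$wu_3=E'_5$. In particular, $wu_3$ is an edge for types I and III.

(a) The side $e_1$ has a free leg at $x_1$. By Property~\ref{pr:sides}(c), $e_0$
and $e_4$ have free legs and $x_0$ is not full. Now use
Property~\ref{pr:sides}(a) and~(b).

(b) The two arms at $x_0$ that are not sides of $f$ are free. They lead to $w$
and to the end $v\ne u_1$ of $E_1$. Both $w$ and $v$ are adjacent to $u_1=u_3$,
so they are not adjacent to each other.

(c) For these types $x_2$ is full, so $e_3$ is not a T-side. For type~III, the
faces around $x_2$ are $f$, the special pentagon, a grid, and $f_3$, in this
order. So $f_3$ shares a side with a grid and is not a grid itself.

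(d) Both legs of $e_4=e_0$ are free. If they led to one vertex $v$, then
$E_1=u_1v$ and $E_3=u_3v$ would have the same ends (types I and II) or would form
a triangle with $u_1u_3$ (type~III).

(e) We have $E_5=wa_4$ and $E_3=u_3a_4$, so $wu_3$ is not an edge.
\end{proof}

\begin{lemma}\label{le:small}
After Step~6, every 0-triangle and every 0-quadrilateral has non-negative charge.
\end{lemma}
\begin{proof}
\emph{0-triangles.} The initial charge is $-2$. No side has an apex, so there is
no T-side and no side of type I or II. By Property~\ref{pr:sides}(c), at most
three of the six legs are inner. Hence at most one side is a 0-side, and the face
pays at most $\frac12$. If some side has two free legs, the face receives $2$
through it and at least $\frac12$ through another donor side. Otherwise every
side has exactly one free leg. Then no $x_i$ is full, since by
Property~\ref{pr:sides}(c) the side not containing $x_i$ would have two free
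legs. So the face receives at least $1$ through each side.

\smallskip\noindent\emph{Grids.} The initial charge is $0$. Each back side is
opposite to a T-side, so by Lemma~\ref{le:loaded}(d) no side is loaded. The grid
pays at most $2$, and we show that it receives at least $2$.

Suppose that $a$ and $b$ are adjacent, and consider the back side
$q_{21}q_{22}$. As $q_{21}$ is not full, the grid receives at least $1$ through
this side, unless the face behind it is a 1-quadrilateral with middle crossing
$q_{22}$. In that case the arm of $B_1$ beyond $q_{21}$ is free and leads to a
neighbor $v$ of $b$. The corner $a\,q_{21}v$ is then open, and the grid receives
$1$ from it in Step~1. The same argument applies to the other back side, with
$q_{12}$ in place of $q_{21}$.

Suppose that $a$ and $b$ are not adjacent. The open corner $a\,q_{11}b$ provides
$1$. If $q_{22}$ is full, each back side provides at least $\frac12$. Otherwise
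one back side has a free leg at $q_{22}$ and no full end, and it provides at
least $1$.

\smallskip\noindent\emph{Other 0-quadrilaterals.} Suppose that there is a loaded
side. By Lemma~\ref{le:loaded}(d), the face receives $2$. By the same statement
and Property~\ref{pr:apex}(a), it pays through at most one side in each pair of
opposite sides, so it pays at most $2$. If no side is loaded, the face pays only
if it has a T-side, say $e_1$, which is then the only one. Apply
Property~\ref{pr:sides}(c) to $E_3$. By symmetry, we may assume that the leg of
$e_2$ at $x_2$ is free. Then $e_2$ is a donor side without a full end, and it
provides at least $1$.
\end{proof}

The next lemma is proved in Appendix~\ref{se:app}.

\begin{lemma}\label{le:large}
After Step~6, every 0-face of degree at least five has non-negative charge.
\end{lemma}

\begin{theorem}\label{th:three}
Every triangle-free 3-planar graph with $n\ge3$ vertices has at most $4n-8$
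edges. This bound is tight up to an additive constant.
\end{theorem}
\begin{proof}
By Property~\ref{pr:connected}, we may consider a 2-connected 3-planar drawing.
By (\ref{eq:sum}), the total charge is $2(4n-8-m)$, and the six steps preserve
it. By Lemmas~\ref{le:real}, \ref{le:small}, and~\ref{le:large}, it is
non-negative. For tightness, there are arbitrarily large bipartite 3-planar
graphs with $4n-O(1)$ edges~\cite{angelini,bp}.
\end{proof}

\section{Relationships with Bipartite $k$-planar Graphs}\label{se:relationships}

Bipartite graphs are triangle-free, so Theorems~\ref{th:two} and~\ref{th:three}
contain the upper bounds for bipartite 2-planar and 3-planar
graphs~\cite{angelini,bp}. We have used only the constructions of these papers.
Define the \emph{maximum edge density} of a class as the supremum of $m/n$ over
its graphs.

\begin{corollary}
For $k=0,1,2,3$, the triangle-free $k$-planar graphs and the bipartite $k$-planar
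graphs have the same maximum edge density, namely $2$, $3$, $3.5$, and $4$.
\end{corollary}
\begin{proof}
The case $k=0$ is classical, and the case $k=1$ follows from~\cite{bekos,karpov}.
The lower bounds in Theorems~\ref{th:two} and~\ref{th:three} come from bipartite
graphs.
\end{proof}

Consequences of these density bounds therefore extend from bipartite to
triangle-free graphs. For example, the usual edge-deletion argument
(see~\cite{bekos,pt}) gives the following bound on the crossing number
$\cross(G)$.

\begin{corollary}
Every triangle-free graph $G$ with $n\ge4$ vertices satisfies
$\cross(G)\ge 4m-12.5(n-2)$.
\end{corollary}
\begin{proof}
Let $(c_0,c_1,c_2,c_3)=(2,3,3.5,4)$. Take a drawing with $\cross(G)$ crossings,
which is simple, and repeatedly delete an edge with the most crossings. While
more than $c_j(n-2)$ edges remain, the deleted edge has at least $j+1$ crossings.
Hence $\cross(G)\ge\sum_{j=0}^3\bigl(m-c_j(n-2)\bigr)$.
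\end{proof}

\section{Final Remarks and Open Problems}\label{se:open}

We have determined the leading terms for $k=2,3$, but not the best additive
constants. For $k=2$, the construction has $3.5n-12$ edges and the upper bound is
$3.5n-7$. It would be interesting to know whether the exact maxima for
triangle-free and for bipartite graphs agree.

For $k\ge4$, Property~\ref{pr:sides}(c) fails, and we do not know the maximum
edge density of either class. Is there a $k$ for which triangle-free $k$-planar
graphs are denser than bipartite ones? Finally, our results do not close the gaps
left in~\cite{bekos} for graphs without 4-cycles and for graphs of girth five.

\appendix
\section{Appendix}

\subsection{Details for Section~\ref{sse:three}}\label{se:app}

\begin{proof}[of Lemma~\ref{le:large}]
Let $f$ be a 0-face of degree $d\ge5$. Define the \emph{cost} $c_i$ of its side
$e_i$ as follows. It is $1$ for a T-side or a side of type~I, $\frac12$ for a
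side of type II or III, and $0$ for any other 0-side. For a donor side it is the
negative of the amount received through that side, so it is at most $-\frac12$.
Let $o$ be the number of open crossings $x_i$, and put
\[
C=c_1+\dots+c_d-o .
\]
The final charge of $f$ is at least $2d-8-C$, and at least $\frac12$ more if $f$
is special. We show that $C\le2d-8$, or that $f$ is special and $C\le\frac52$.
Whenever we choose a loaded side, we use its standard numbering.

\paragraph{Case 1: $d\ge7$.}
If $d\ge8$, then $C\le d\le2d-8$. Let $d=7$. We have $C\le6$ if some crossing is
open or some cost is at most $0$, so assume that neither happens. Then every side
is a T-side or loaded. By Property~\ref{pr:apex}(b), some side $e_2$ is loaded.
By Lemma~\ref{le:loaded}(a) and~(b), no side has type~I. By
Lemma~\ref{le:loaded}(c), $e_3$ is loaded too. Thus $c_2=c_3=\frac12$ and
$C\le6$.

\paragraph{Case 2: $d=6$.}
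If each of the triples $\{e_1,e_3,e_5\}$ and $\{e_2,e_4,e_6\}$ contains a side of
cost at most $0$, then $C\le4$. So let one triple have only positive costs. By
Property~\ref{pr:apex}(a), it contains a side without an apex, which must have
type~III. Call it $e_2$. By Lemma~\ref{le:loaded}(a), $e_4$ and $e_6$ are
T-sides. Hence $c_1+c_2+c_4+c_6\le\frac72$, and it suffices to show that
$c_3+c_5-o\le\frac12$. By Lemma~\ref{le:loaded}(c), $e_3$ is not a T-side and
$c_3\le\frac12$.
\begin{itemize}
\item If $e_5$ is a donor side, then $c_5<0$.
\item If $e_5$ is a T-side, then $o\ge1$ by Property~\ref{pr:apex}(b).
\item If $e_5$ is a 0-side, then $e_3$ has a free leg by
Property~\ref{pr:sides}(c). So $e_3$ is a donor side and $c_3\le-\frac12$.
\end{itemize}
In each case the required inequality holds.

\paragraph{Case 3: $d=5$ and no side is loaded.}
Let $t$ be the number of T-sides, so that $C\le t-o$. We need $o\ge t-2$. If
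$t=3$, the T-sides are consecutive or have the form $e_i,e_{i+1},e_{i+3}$, and
Property~\ref{pr:apex}(b) or~(c) gives $o\ge1$. If $t=4$, let $e_1,\dots,e_4$ be
the T-sides. Then $x_1$ and $x_3$ are open by Property~\ref{pr:apex}(c). If
$t=5$, the same property gives $o=5$.

\medskip
In the remaining cases $d=5$ and $e_2$ is loaded. By Lemma~\ref{le:loaded}(a),
each of $e_1,e_4,e_5$ is a T-side or a donor side, and $c_1+c_2\le0$ if $e_1$ is
a donor side. The only other side that can be loaded is $e_3$.

\paragraph{Case 4: $d=5$ and both $e_2$ and $e_3$ are loaded.}
Both are 0-sides, so $x_2$ is full. In a standard numbering $x_1$ is never full.
So the standard numbering for $e_3$ is the mirror image of that for $e_2$: it
exchanges $e_2$ with $e_3$ and $e_1$ with $e_4$. In particular, if $e_4$ is a
donor side, then $c_4\le-1$ and $c_3+c_4\le0$.

By Property~\ref{pr:sides}(c), both legs of $e_5$ are free. If $e_5$ is a donor
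side, then $c_5=-2$ and $C\le2$. So let $e_5$ be a T-side.
\begin{itemize}
\item If $e_1$ and $e_4$ are donor sides, then $C\le c_5=1$.
\item If $e_1$ and $e_4$ are T-sides, then $e_2$ and $e_3$ have type~II by
Lemma~\ref{le:loaded}(e). Both have an apex, so $x_4$ and $x_5$ are open by
Property~\ref{pr:apex}(c). Hence $C\le 3+\frac12+\frac12-2=2$.
\item Otherwise, by symmetry, $e_1$ is a T-side and $e_4$ is a donor side. If
$e_3$ has type I or II, then $x_5$ is open by Property~\ref{pr:apex}(c), and
$C\le c_5+c_1+c_2-1\le2$. If $e_3$ has type~III, then so does $e_2$, by
Lemma~\ref{le:loaded}(c) applied to $e_3$. Then
$C\le 1+1+\frac12+\frac12-1=2$.
\end{itemize}

\paragraph{Case 5: $d=5$ and only $e_2$ is loaded.}
Every other side is a T-side or has cost at most $0$. Suppose first that $e_1$ is
a donor side. Then $C\le c_3+c_4+c_5-o$. This is at most $2$, since
Property~\ref{pr:apex}(b) gives $o\ge1$ if $e_3,e_4,e_5$ are all T-sides. From
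now on, let $e_1$ be a T-side.

Suppose that $e_2$ has type~I. By Lemma~\ref{le:loaded}(b) and~(e), $x_5$ is open
and $e_4$ is a donor side. So $C\le1+c_3+c_4+c_5$. If $e_3$ and $e_5$ are both
T-sides, then $e_4$ has no full end and $c_4\le-1$. Otherwise $c_3+c_5\le1$. In
both cases $C\le2$.

Suppose that $e_2$ has type II or III. Then $c_1+c_2=\frac32$, and $c_3\le0$ by
Lemma~\ref{le:loaded}(c). If $e_4$ or $e_5$ is a donor side, then
$C\le\frac32+1-\frac12=2$. So let both be T-sides. By
Lemma~\ref{le:loaded}(e), $e_2$ has type~II, and $x_4$ is open by
Property~\ref{pr:apex}(c). Hence $C\le\frac72-1=\frac52$. If $e_3$ is a donor
side or $x_5$ is open, this improves to $C\le2$. Otherwise $e_3$ is a 0-side and
$a_5$ is adjacent to $a_1$, so $f$ is special.
\end{proof}

\end{document}
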